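\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Modal expansions of port-Hamiltonian systems\\ without a Riesz basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

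\begin{abstract}
Let $A$ generate a $C_0$-semigroup on a Hilbert space, and suppose that the singular values of its resolvent satisfy $c:=\limsup ns_n<\infty$. It is shown that the eigenvalues can be arranged in finite groups such that, for every initial state, the eigenfunction series converges unconditionally to the solution for all $t>2\pi c$, and for all $t>\pi c$ if $A$ is real. Both constants and the rate $1/n$ are optimal. The result applies to every well-posed port-Hamiltonian system on an interval, with measurable Hamiltonian and arbitrary boundary conditions. For real first order systems $\pi c$ is the sum of the travel times. For systems of higher order, such as the Euler--Bernoulli beam, $c=0$.
\end{abstract}

\section{Introduction}

Separation of variables writes the solution of $\dot x(t)=Ax(t)$ as a series of modes, one for each eigenvalue of $A$. The usual way to justify this series is to show that the generalized eigenvectors form a Riesz basis \cite{CZ,GW}. Jacob, Kaiser and Zwart \cite{JKZ} determined when this works for first order port-Hamiltonian systems with continuously differentiable coefficients: the generator is a discrete Riesz spectral operator precisely when it generates a $C_0$-group. Lunyov and Malamud \cite{LM21} proved the basis property with parentheses for Dirac type systems with integrable potentials and regular boundary conditions.

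Many well-posed systems do not generate a group. A string whose damper matches its impedance is the simplest one. For such systems the eigenvectors may be incomplete or absent, and the spectral projections may be unbounded; see \cite{LM15} for completeness results. For diagonal hyperbolic systems, Guo and Wang \cite[Theorem 4.10]{GW} split the state space into a group part and a part without spectrum. An example in \cite[Section 7]{JKZ}, with eigenvalues whose real parts tend to $-\infty$, shows that port-Hamiltonian systems admit no such splitting in general. The Euler--Bernoulli beam is also outside the scope of \cite{JKZ}. For merely measurable Hamiltonians, even exponential stability is delicate \cite{TW,KW}.

In this article we show that the modal series is valid for all these systems, provided that one waits for a finite time. This is a consequence of a general theorem on $C_0$-semigroups in Hilbert space. Its only hypothesis is that the singular values of the resolvent are $O(1/n)$, as they are for first order operators on an interval. Nothing is assumed about the location or separation of the eigenvalues, about completeness, or about closeness to a normal operator. We obtain the best possible waiting time, and we show that the theorem fails under any weaker decay rate.

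Several special cases and related results are known. Bounded perturbations of self-adjoint operators whose eigenvalue counting function grows linearly have a Riesz basis with parentheses, by theorems of Katsnel'son, Markus and Matsaev \cite[Section 6]{Mar}. Together with Haase's decomposition \cite{Haa}, this covers the case of groups. Xu and Yung \cite{XY} and Zwart \cite{Zwa} obtained expansions and Riesz bases under gap conditions on the eigenvalues or hypotheses on the spectral projections. Lidskii's summation method \cite{Lid} treats the Cauchy problem under a sector condition, which hyperbolic systems do not satisfy. Agmon and Nirenberg \cite{AN} studied completeness of exponential solutions under assumed resolvent bounds. For delay equations, small solutions and series expansions were analysed through the characteristic matrix by Henry \cite{Hen}, Banks and Manitius \cite{BM} and Verduyn Lunel \cite{VL}. Davies and Kuijlaars \cite{DK} found the waiting time of the complex harmonic oscillator. To our knowledge, convergence has not been derived before from the singular values alone.

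The proof has three steps. First, we bound the Nevanlinna characteristic of the resolvent by the singular values. Bounds of this kind were studied by O.~Nevanlinna \cite{Nev}; to get the sharp constant we average Weyl's inequality over rank one perturbations, in the spirit of Cartan's identity. Secondly, the minimum principle shows that a weighted pseudospectrum has only bounded components. These components define the groups, much as level sets of inner functions do in the Carleson--Vasyunin theory \cite{Nik}. Finally, we sum the series with Dyn'kin's Cauchy--Green calculus \cite{Dyn} and Plancherel's theorem. The last step is related to the calculus of Haase and Rozendaal \cite{HR}.

\medskip\noindent
{\bf Notation:} $X$ is an infinite-dimensional separable complex Hilbert space, and $A$ generates the $C_0$-semigroup $(T(t))_{t\ge0}$ on $X$, with growth bound $\omega_0(A)$. For a compact operator $K$ we write $s_1(K)\ge s_2(K)\ge\dots$ for its singular values, and
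\[
\beta(K):=\limsup_{n\to\infty}n\,s_n(K).
\]
If $A$ has compact resolvent and $\sigma\subset\sigma(A)$ is finite, then $E(\sigma)$ is the corresponding spectral projection. Complex numbers are written as $z=\xi+i\eta$, double integrals are taken with respect to area, and $\bar\partial=\frac12(\partial_\xi+i\partial_\eta)$. The constant $C$ may change from line to line.

\section{Main Result}

We first introduce the two notions that appear in the statement.

\begin{definition}
Let $A$ have compact resolvent. A \emph{grouping} is a partition of $\sigma(A)$ into finite, possibly empty, sets $\sigma_k$, $k\in\N$. We put $E_k:=E(\sigma_k)$.
\end{definition}

Each term $T(t)E_kx$ is then a finite sum of exponential polynomials in $t$.

\begin{definition}
Let $A$ have compact resolvent and put $c(A):=\beta((\mu-A)^{-1})$, where $\mu\in\rho(A)$. We call $A$ \emph{real} if it commutes with a conjugation, that is, an antilinear isometric involution of $X$. We define
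\[
t_A:=\begin{cases}\pi\,c(A)&\text{if $A$ is real},\\ 2\pi\,c(A)&\text{otherwise.}\end{cases}
\]
\end{definition}

The number $c(A)$ does not depend on $\mu$, see Section \ref{sec:prelim}.

\begin{theorem}\label{main}
Let $A$ generate a $C_0$-semigroup on $X$, have compact resolvent and satisfy $c(A)<\infty$. Then there is a grouping such that
\begin{equation}\label{series}
T(t)x=\sum_{k\in\N}T(t)E_kx\qquad\text{for all $x\in X$ and all $t>t_A$.}
\end{equation}
The series converges unconditionally, and uniformly for $t$ in compact subsets of $(t_A,\infty)$. Moreover, for every $t>t_A$ there is a constant $C_t$ such that
\begin{equation}\label{frame}
\sum_{k\in\N}\|T(t)E_kx\|^2\le C_t\|x\|^2,\qquad
\|T(t)x\|^2\le C_t\sum_{k\in\N}\|E_kx\|^2,\qquad x\in X.
\end{equation}
\end{theorem}

With $T(t)$ replaced by the identity, \eqref{frame} would be the pair of inequalities that characterizes a Riesz basis of subspaces. Neither the time nor the hypothesis of Theorem \ref{main} can be improved.

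\begin{theorem}\label{sharp}
\begin{enumerate}
\item There are two generators of contraction semigroups with complete systems of eigenvectors, a real one with $c(A)=2$ and a non-real one with $c(A)=1$, which have the following property. For every $t<t_A=2\pi$ and every grouping, the series in \eqref{series} diverges for some $x\in X$.
\item Let $(\varepsilon_n)$ be positive numbers with $n\varepsilon_n\to\infty$. There is a real generator of a contraction semigroup with compact resolvent such that $s_n(A^{-1})\le\varepsilon_n$ for all $n$, $\sigma(A)=\emptyset$, and $T(t)\ne0$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

We apply Theorem \ref{main} to port-Hamiltonian operators of order $N\ge1$,
\begin{align}
Ax&=\sum_{j=0}^NP_j\frac{d^j}{d\zeta^j}(\HH x),\label{pH}\\
\D(A)&=\{x\in X\mid \HH x\in H^N((0,1);\C^d),\ W\,\mathrm{Tr}(\HH x)=0\}.\nonumber
\end{align}
Here $X=L^2((0,1);\C^d)$ carries the energy norm $\|\HH^{1/2}x\|_{L^2}$, and $\mathrm{Tr}(f)\in\C^{2Nd}$ lists the values of $f,f',\dots,f^{(N-1)}$ at $1$ and at $0$.

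\begin{assumption}\label{ass}
The matrix $\HH(\zeta)$ is positive definite for a.e.\ $\zeta$, and $\HH,\HH^{-1},P_0,\dots,P_{N-1}$ belong to $L^\infty((0,1);\C^{d\times d})$. The constant matrix $P_N$ is invertible, and Hermitian if $N=1$. The matrix $W$ has size $Nd\times2Nd$.
\end{assumption}

For $N=1$, the eigenvalues $v_1(\zeta),\dots,v_d(\zeta)$ of $P_1\HH(\zeta)$ are the characteristic speeds, and
\[
\ell:=\sum_{j=1}^d\int_0^1\frac{d\zeta}{|v_j(\zeta)|}
\]
is the sum of the travel times.

\begin{theorem}\label{thm:pH}
Let Assumption \ref{ass} hold and let the operator \eqref{pH} generate a $C_0$-semigroup. Then $c(A)=\ell/\pi$ if $N=1$, and $c(A)=0$ if $N\ge2$. Hence there is a grouping for which \eqref{series} and \eqref{frame} hold
\begin{enumerate}
\item for all $t>\ell$, if $N=1$ and $\HH,P_0,P_1,W$ have real entries;
\item for all $t>2\ell$, if $N=1$;
\item for all $t>0$, if $N\ge2$.
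\end{enumerate}
\end{theorem}

The expansion has the following consequences.

\begin{corollary}\label{cor}
Let $A$ and the grouping be as in Theorem \ref{main}.
\begin{enumerate}
\item If $\|T(t)x\|$ decays faster than every exponential, then $T(t_A)x=0$.
\item Let $Y$ be a closed subspace that is invariant under the semigroup, and let $t\ge t_A$. Then $\overline{T(t)Y}$ is the closed span of the generalized eigenvectors that lie in $Y$. In particular, the generalized eigenvectors of $A$ are complete if and only if $T(t)$ has dense range for some $t>0$.
\item If $T(t)$ is bounded below for some $t>0$, then the non-zero spaces $E_kX$ form a Riesz basis of subspaces of $X$.
\item $\omega_0(A)=\lim_{t\to\infty}t^{-1}\log\sup_k\|T(t)|_{E_kX}\|$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \cite{JKZ}, completeness in the group case is deduced from exact controllability, and for this reason $P_0$ is taken to be skew-symmetric there. Corollary \ref{cor} gives completeness for every $P_0$.
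\end{remark}

\section{Preliminaries on the growth of the resolvent}\label{sec:prelim}

We use the following facts on compact operators $K,L$, see \cite[Chapter II]{GK}. First,
\[
s_{m+n-1}(K+L)\le s_m(K)+s_n(L),\qquad s_{m+n-1}(KL)\le s_m(K)s_n(L).
\]
Therefore $\sqrt\beta$ is subadditive, and $\beta(KL)=0$ whenever $\beta(K)$ and $\beta(L)$ are finite. With the resolvent identity, this shows that $c(A)$ is independent of $\mu$. Secondly, the eigenvalues $\mu_j(K)$, counted with algebraic multiplicity, satisfy Weyl's inequality
\begin{equation}\label{weyl}
\sum_j\log^+(r|\mu_j(K)|)\le\sum_n\log^+(rs_n(K)),\qquad r>0.
\end{equation}

Now let $A$ be as in Theorem \ref{main}. Subtracting a real constant from $A$ changes neither the hypotheses nor the conclusions. So we assume in this section and in Sections \ref{sec:maj}--\ref{sec:conv} that
\[
\|T(t)\|\le Me^{-2t},\qquad t\ge0 .
\]
It is convenient to reflect the spectrum into the right half-plane. Put
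\[
R(z):=(z+A)^{-1},\qquad \Lambda:=-\sigma(A)\subset\{\xi\ge2\},\qquad u(z):=\log^+\frac{\|R(z)\|}{M},
\]
with $u=\infty$ on $\Lambda$. For $\xi<2$ we have $R(z)=-\int_0^\infty e^{zt}T(t)\,dt$. Hence $u=0$ for $\xi\le1$. Let $(\lambda_j)$ list $\Lambda$ according to algebraic multiplicity, and put $V:=-A^{-1}$ and $s_n:=s_n(V)$. The non-zero eigenvalues of $V$ are the numbers $1/\lambda_j$.

\begin{lemma}\label{nev}
For all $r\ge2$ such that the circle $|z|=r$ does not meet $\Lambda$,
\[
\frac1{2\pi}\int_0^{2\pi}u(re^{i\vartheta})\,d\vartheta+\sum_j\log^+\frac r{|\lambda_j|}\le\sum_n\log^+(rs_n)+C\log r .
\]
\end{lemma}

\begin{proof}
Let $F(z):=(I-zV)^{-1}$. Since $R(z)=-VF(z)$ and $\|V\|\le M$, we have $u\le\log^+\|F\|$.

As $s_n=O(1/n)$, there is an orthogonal projection $P$ of rank $m$, $1\le m\le Cr$, such that $V(I-P)$ and $(I-P)V$ have norm at most $1/(2r)$. Let $e_1,\dots,e_m$ be an orthonormal basis of $PX$ and let $|z|=r$. From $F=I+zVF$ and $PF=P+zPFV$ we get
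\[
\|F\|\le2+2r\|V\|\|PF\|,\qquad \|PF\|\le2+2r\|V\|\|PFP\|.
\]
Moreover, $\|PFP\|\le m\max_{j,k}|\langle Fe_j,e_k\rangle|$. It follows that
\begin{equation}\label{entries}
u(z)\le C\log r+\log^+\max_{j,k}|z\langle F(z)e_j,e_k\rangle| .
\end{equation}

For unimodular numbers $\alpha_j,\alpha_k'$ put $a:=\sum\alpha_je_j$, $b:=\sum\overline{\alpha_k'}e_k$ and
\[
K:=V+\langle\cdot,b\rangle a,\qquad f(z):=1-z\langle F(z)a,b\rangle .
\]
The function $f$ is meromorphic and $f(0)=1$. By the Weinstein--Aronszajn formula \cite[Section IV.6]{Kat}, its order at $z\neq0$ is the algebraic multiplicity of $1/z$ for $K$ minus that for $V$. We have $s_{n+1}(K)\le s_n$ and $s_1(K)\le\|V\|+m$. So Jensen's formula and \eqref{weyl} give
\begin{align}
\frac1{2\pi}\int_0^{2\pi}\log|f(re^{i\vartheta})|\,d\vartheta+\sum_j\log^+\frac r{|\lambda_j|}
&=\sum_j\log^+(r|\mu_j(K)|)\nonumber\\
&\le\sum_n\log^+(rs_n)+C\log r .\label{jensen}
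\end{align}

For fixed $z$, the value $f(z)$ is a polynomial in $\alpha_1,\dots,\alpha_m'$ of degree at most one in each variable. Its coefficients are $1$ and $-z\langle F(z)e_j,e_k\rangle$. The mean of $\log|p+q\alpha|$ over $|\alpha|=1$ equals $\log\max(|p|,|q|)$. Applying this to one variable after another, we find that the mean of $\log|f(z)|$ over the $2m$-torus is at least the logarithm of the modulus of each coefficient. It therefore dominates the last term in \eqref{entries}. Now average \eqref{jensen} over the torus. The integrals may be interchanged, because $\log|f|$ is bounded above.
\end{proof}

By \eqref{weyl} we have $\sum_j|\lambda_j|^{-2}<\infty$. Hence
\[
D(z):=\prod_j(1-z/\lambda_j)e^{z/\lambda_j}
\]
is entire and $\log|D(z)|\le C|z|^2$. The function $DR$ is entire as well. So
\[
U:=\log\max\bigl(|D|,\|DR\|/M\bigr)
\]
is subharmonic on $\C$, with $U(0)=0$ and $U=u+\log|D|$ off $\Lambda$. Let $\nu:=\frac1{2\pi}\Delta U$ be its Riesz measure. It is supported in $\{\xi\ge1\}$, and $\Delta u=2\pi\nu$ on $\C\setminus\Lambda$. We refer to \cite{Ran} for the potential theory used here and below.

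\begin{proposition}\label{mass}
We have $\int|\lambda|^{-2}\,d\nu(\lambda)<\infty$ and
\begin{equation}\label{zeta}
\limsup_{p\downarrow1}\,(p-1)\int|\lambda|^{-p}\,d\nu(\lambda)\le c(A).
\end{equation}
Furthermore, $u\in W^{1,1}_{\rm loc}(\C)$ and $\iint_{|z|<r}|\nabla u|\le Cr^3$ for $r\ge1$.
\end{proposition}

\begin{proof}
By Jensen's formula, $\int\log^+(r/|\lambda|)\,d\nu(\lambda)$ is the mean of $U$ over $|z|=r$. This mean is the left-hand side in Lemma \ref{nev}, and it vanishes for $r\le1$. Multiply by $p^2r^{-p-1}$, integrate over $r$, and use $p^2\int_0^\infty\log^+(ra)\,r^{-p-1}dr=a^p$. This gives
\[
\int|\lambda|^{-p}\,d\nu(\lambda)\le\sum_ns_n^p+C,\qquad1<p\le2,
\]
with $C$ independent of $p$. The first two assertions follow.

Let $U_0$ be subharmonic on $\C$ with $U_0(0)=0$. The Riesz decomposition and the mean value inequality give the standard bounds
\[
\iint_{|z|<r}|\nabla U_0|\le\frac Cr\iint_{|z|<2r}|U_0|\le\frac{2C}r\iint_{|z|<2r}U_0^+ .
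\]
We apply them to $U$ and to $\log|D|$. By Lemma \ref{nev}, the mean of $u$ over $|z|=r$ is $O(r)$. So in both cases the last integral is $O(r^4)$.
\end{proof}

\section{Singular values of port-Hamiltonian operators}\label{sec:pH}

Here we compute $c(A)$ for the operator \eqref{pH}, and so reduce Theorem \ref{thm:pH} to Theorem \ref{main}. Let $(\J f)(\zeta):=\int_0^\zeta f$ on $L^2((0,1);\C^d)$. The next lemma is a classical type of estimate, cf.\ \cite{BS}. We include its short proof.

\begin{lemma}\label{volterra}
For $a,b\in L^2((0,1);\C^{d\times d})$ we have $\beta(a\J b)=\frac1\pi\int_0^1\tr|a(\zeta)b(\zeta)|\,d\zeta$.
\end{lemma}

\begin{proof}
Given a partition of $(0,1)$ into $q$ intervals $I$, the operator $a\J b$ differs from $\bigoplus_Ia\J_Ib$ by an operator of rank at most $qd$. Here $\J_I$ denotes integration on $I$, and $\|a\J_Ib\|\le\|a\|_{L^2(I)}\|b\|_{L^2(I)}$.

For $m\in\N$ choose at most $2m$ intervals, each carrying at most the fraction $1/m$ of $\|a\|_2^2$ and of $\|b\|_2^2$. Then $s_{2md+1}(a\J b)\le\|a\|_2\|b\|_2/m$, and so $\beta(a\J b)\le2d\|a\|_2\|b\|_2$. Since $\sqrt\beta$ is subadditive, both sides of the asserted identity are continuous on $L^2\times L^2$.

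It remains to consider $a$ and $b$ that are constant on each interval of a partition. The scalar operator $\J_I$ has the singular values $|I|/(\pi(j-\frac12))$, $j\in\N$. Hence $\bigoplus_Ia\J_Ib$ has $\frac r\pi\int_0^1\tr|ab|+O(1)$ singular values larger than $1/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pH}]
Let $\mu\in\rho(A)$. By the closed graph theorem, $\HH(\mu-A)^{-1}$ is bounded from $X$ to $H^N$. The embedding of $H^N$ into $L^2$ has singular values $O(n^{-N})$. So $c(A)=0$ for $N\ge2$, and $c(A)<\infty$ for $N=1$.

Let $N=1$ and $x=(\mu-A)^{-1}f$. Integrating the differential equation gives
\[
x=-\HH^{-1}P_1^{-1}\J f+\HH^{-1}(\HH x)(0)+\HH^{-1}P_1^{-1}\J(\mu-P_0\HH)(\mu-A)^{-1}f .
\]
As an operator in $f$, the second term has finite rank. The third is a product of two operators with finite $\beta$. Neither contributes to $c(A)$. Since $x\mapsto\HH^{1/2}x$ is unitary from $X$ to $L^2$, Lemma \ref{volterra} yields
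\[
c(A)=\beta\bigl(\HH^{-1/2}P_1^{-1}\J\HH^{-1/2}\bigr)=\frac1\pi\int_0^1\tr\bigl|\HH^{-1/2}P_1^{-1}\HH^{-1/2}\bigr|\,d\zeta=\frac\ell\pi .
\]
In the last step we used that $\HH^{-1/2}P_1^{-1}\HH^{-1/2}$ is Hermitian with eigenvalues $1/v_j$. If all matrices are real, then $A$ commutes with complex conjugation. Now apply Theorem \ref{main}.
\end{proof}

\section{Proof of the Main Result}

It suffices to prove Theorem \ref{main} for real $A$. Indeed, let $\mathcal C$ be any conjugation on $X$. The generator $\tilde A:=A\oplus\mathcal CA\mathcal C$ commutes with the conjugation $(x,y)\mapsto(\mathcal Cy,\mathcal Cx)$, and $c(\tilde A)=2c(A)$. The assertions for $\tilde A$, restricted to the first summand, are the assertions for $A$ with the time $2\pi c(A)$.

In Sections \ref{sec:maj}--\ref{sec:conv} we therefore assume that $A$ is real, and we keep the notation of Section \ref{sec:prelim}. Then $u$, $\Lambda$ and $\nu$ are symmetric about the real axis, and $t_A=\pi c(A)$.

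\subsection{A majorant for the resolvent}\label{sec:maj}

The quadrant $Q:=\{\xi>0,\ \eta>0\}$ has the Green function
\[
g(z,\lambda)=\log\left|\frac{z^2-\bar\lambda^2}{z^2-\lambda^2}\right| .
\]
For $|\lambda|\ge2|z|$ we have $|g|\le C|z|^2|\lambda|^{-2}$ and $|\nabla_zg|\le C|z||\lambda|^{-2}$. By Proposition \ref{mass}, the Green potential $\Gamma(z):=\int_Qg(z,\lambda)\,d\nu(\lambda)$ converges. It is non-negative on $\overline Q$, vanishes on $\partial Q$, and extends harmonically to the strip $|\xi|<1$. On the closed right half-plane we define
\[
w(z):=u(z)+\Gamma(\xi+i|\eta|).
\]
Thus $w\ge u$, and $w=0$ on the imaginary axis. For $\eta>0$ let $\kappa(\eta):=\partial_\xi w(i\eta)\ge0$.

\begin{lemma}\label{majorant}
\begin{enumerate}
\item The function $w$ is continuous with values in $[0,\infty]$, and finite off $\Lambda$. It is harmonic in $Q\setminus\Lambda$ and superharmonic in $Q$.
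\item We have $w\in W^{1,1}_{\rm loc}$ and $\iint_{|z|<r,\,\xi>0}|\nabla w|\le Cr^3$ for $r\ge1$.
\item $\liminf_{\eta\to\infty}\kappa(\eta)\le t_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $B$ be a small disc around a point of $\overline Q\setminus\Lambda$. Since $U$ is finite and continuous on $B$, so is the logarithmic potential of $\nu|_B$. This potential is the sum of the potentials of $\nu|_{B\cap Q}$ and $\nu|_{B\setminus Q}$. Both are upper semicontinuous, and hence both are continuous in $B$. The formula for $g$ now shows that $\Gamma$ is finite and continuous on $\overline Q\setminus\Lambda$. At points of $\Lambda$ we have $w\ge u\to\infty$.

In $Q\setminus\Lambda$ we have $\Delta w=2\pi\nu-2\pi\nu=0$. As $w$ tends to $\infty$ at $\Lambda$, it is superharmonic in $Q$.

2. The integral of $|\nabla_zg(z,\lambda)|$ over $|z|<r$ is at most $Cr$ for every $\lambda$, and at most $Cr^3|\lambda|^{-2}$ if $|\lambda|\ge2r$. So the second bound holds for all $\lambda$. Now use Proposition \ref{mass}.

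3. Since $u=0$ near the imaginary axis, $\kappa(\eta)=\int_Q\partial_\xi g(i\eta,\lambda)\,d\nu(\lambda)$. Here $\frac1{2\pi}\partial_\xi g(i\eta,\lambda)$ is the Poisson kernel of $Q$ on the imaginary half-axis. Let $1<p<2$. The function $|\lambda|^{-p}\sin(p\arg\lambda)$ is positive and harmonic in $Q$, so it dominates the Poisson integral of its boundary values. Thus
\[
\sin\frac{p\pi}2\int_0^\infty\partial_\xi g(i\eta,\lambda)\,\eta^{-p}\,d\eta\le2\pi|\lambda|^{-p},\qquad\lambda\in Q.
\]
We integrate this over $Q$ and use the symmetry of $\nu$:
\[
\sin\frac{p\pi}2\int_0^\infty\kappa(\eta)\,\eta^{-p}\,d\eta\le\pi\int_\C|\lambda|^{-p}\,d\nu(\lambda).
\]
Multiply by $p-1$, let $p\downarrow1$ and apply \eqref{zeta}.
\end{proof}

\subsection{Construction of the grouping}

By Lemma \ref{majorant} there are numbers $\eta_j\ge2^j$, $j\ge1$, with $\kappa(\eta_j)\le t_A+4^{-j}$. Put $r_j:=16^j\eta_j$ and
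\[
h(\xi):=t_A\xi+\sum_{j\ge1}2^{-j}\min(\xi,r_j),\qquad\xi\ge0 .
\]
The function $h$ is Lipschitz continuous, and
\begin{equation}\label{h}
\lim_{\xi\to\infty}h(\xi)/\xi=t_A,\qquad h(\xi)\ge(t_A+2^{-j})\,\xi\quad\text{for }0\le\xi\le r_j .
\end{equation}
We define
\[
\psi(z):=w(z)-h(\xi),\qquad\Omega:=\{\psi>0\}.
\]
The set $\Omega$ is an open, symmetric subset of $\{\xi>0\}$ and contains $\Lambda$. The following proposition is the central step of the proof.

\begin{proposition}\label{bounded}
Every connected component of $\Omega$ is bounded.
\end{proposition}

\begin{proof}
Suppose that the component of some point $z_0$ is unbounded. Put $r_0:=|z_0|+1$ and take $j$ so large that $\eta_j>r_0$.

There is a polygonal path in $\Omega$ from $z_0$ to the circle $|z|=r_j$. We fold it into the upper half-plane by $\xi+i\eta\mapsto\xi+i|\eta|$ and move it slightly upwards. The new path lies in $\Omega\cap Q$. It contains a simple arc $\gamma$ that crosses the quarter annulus $Q\cap\{r_0<|z|<r_j\}$ from one circle to the other. The arc $\gamma$ divides the quarter annulus into two Jordan domains. One of them, say $G$, is bounded by the segment $[ir_0,ir_j]$, by $\gamma$, and by arcs of the two circles.

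Let $\vartheta\in[0,\pi/2]$ be the angle between $z$ and the positive imaginary axis, so that $\xi=|z|\sin\vartheta$. With $\tau:=t_A+2^{-j}$ we consider the harmonic function
\[
H(z):=\tau\left[\Bigl(|z|-\frac{r_0^2}{|z|}\Bigr)\sin\vartheta-2r_j^{-1/2}|z|^{3/2}\sin\frac{3\vartheta}2\right].
\]
It vanishes on the imaginary axis. It is non-positive on both circles, because $0\le\sin\vartheta\le2\sin(3\vartheta/2)$. On $\gamma$ we have $H\le\tau\xi\le h(\xi)<w$ by \eqref{h}. Hence $w\ge H$ on $\partial G$, and by the minimum principle $w\ge H$ in $G$.

Both functions vanish at $i\eta_j$. Comparing their normal derivatives there, we obtain
\[
t_A+4^{-j}\ge\kappa(\eta_j)\ge\tau\Bigl(1-\frac{r_0^2}{\eta_j^2}-3\sqrt{\eta_j/r_j}\Bigr)\ge(t_A+2^{-j})\bigl(1-(r_0^2+3)4^{-j}\bigr).
\]
This is false for large $j$.
\end{proof}

Let $\Omega_k$, $k\in\N$, be the components of $\Omega$, supplemented by empty sets if necessary. Our grouping is
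\[
\sigma_k:=-(\Lambda\cap\Omega_k).
\]
These sets are finite by Proposition \ref{bounded}. To separate them we use the cut-off functions
\[
\chi:=\min\bigl((\psi-1)^+,1\bigr),\qquad\chi_k:=\mathbf 1_{\Omega_k}\chi .
\]
The support of $\chi_k$ is a compact subset of $\Omega_k$. So $\chi_k$ is continuous and belongs to $W^{1,1}$. It equals $1$ near $\Lambda\cap\Omega_k$ and $0$ near the remaining points of $\Lambda$. Moreover, $\nabla\chi=0$ a.e.\ on $\{\psi\ge2\}$, and $u\le w$ implies
\begin{equation}\label{resbound}
\|R(z)\|\le Me^{2+h(\xi)}\qquad\text{if }\psi(z)<2 .
\end{equation}

The next estimate is uniform in the frequency, however densely the eigenvalues cluster.

\begin{lemma}\label{gradient}
For all squares $B=[m,m+1]\times[n,n+1]$ with integers $m\ge0$ and $n$,
\[
\iint_B\xi^2|\nabla\chi|\le C(1+m)^5 .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $n\ge0$. For $n=0$ the claim follows from $|\nabla\chi|\le|\nabla w|+C$ and part 2 of Lemma \ref{majorant}.

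Let $n\ge1$. The function $v:=\log(1+w)$ satisfies $\Delta v=-|\nabla v|^2$ in $Q\setminus\Lambda$. For real $\theta\in C_c^\infty(Q\setminus\Lambda)$ we get $\iint\theta^2|\nabla v|^2=2\iint\theta\,\nabla\theta\cdot\nabla v$, and hence
\[
\iint\theta^2|\nabla v|^2\le4\iint|\nabla\theta|^2 .
\]
Since $\Lambda$ is discrete, these test functions are dense in $H^1_0(Q)$. By Fatou's lemma the inequality therefore holds for $\theta:=\min(\xi,1)\,(1-\dist(z,B))^+$. This gives $\iint_B\min(\xi,1)|\nabla v|\le C$.

On $\{\psi<2\}$ we have $1+w\le3+h(\xi)$. Consequently $|\nabla\chi|\le(3+h(\xi))|\nabla v|+C$ a.e.\ in $B$, and the integral in the lemma is at most $C(1+m)^3$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:conv}

Fix $t_1>t_A$ and let $t\ge t_1$. All double integrals in this subsection are taken over subsets of $\{\xi>0\}$. We call a function $\phi$ on $\{\xi\ge0\}$ \emph{admissible} if it is continuous, belongs to $W^{1,1}_{\rm loc}$, and satisfies
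\[
|\phi|\le1,\qquad|\nabla\phi|\le|\nabla\chi|+1\ \text{ a.e.},\qquad\nabla\phi=0\ \text{ a.e.\ on }\{\psi\ge2\}.
\]
Such a function is constant near each point of $\Lambda$. We set
\begin{equation}\label{calculus}
I_t(\phi):=-\frac1\pi\iint e^{-tz}R(i\eta)\bigl[\xi\,\phi(z)R(i\eta)+\xi^2\,\bar\partial\phi(z)R(z)\bigr]R(i\eta),
\end{equation}
where the integral is understood in the weak operator sense.

\begin{lemma}\label{estimate}
For each $x\in X$ there is a function $\omega_x\ge0$ with $\iint\omega_x\le C\|x\|^2$ such that, for all admissible $\phi$ and all $t\ge t_1$, the integral \eqref{calculus} exists and
\[
\|I_t(\phi)x\|^2\le C\iint_{\{\phi\neq0\}}\omega_x .
\]
\end{lemma}

\begin{proof}
Consider the weight
\[
\omega(z):=Me^{-t_1\xi}\bigl(\xi+e^{2+h(\xi)}\xi^2(|\nabla\chi|+1)\bigr).
\]
By \eqref{h} and Lemma \ref{gradient}, its integrals over the half-strips $n<\eta<n+1$ are bounded uniformly in $n$. The resolvent identity gives $\|R(i\eta)x\|\le(1+M)\|R(i\eta')x\|$ for $|\eta-\eta'|\le1$. So Plancherel's theorem shows that $\omega_x(z):=\omega(z)\|R(i\eta)x\|^2$ satisfies
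\[
\iint\omega_x\le C\int_\R\|R(i\eta)x\|^2d\eta=2\pi C\int_0^\infty\|T(s)x\|^2ds\le C\|x\|^2 .
\]
In the same way, $\iint\omega(z)\|R(i\eta)^*y\|^2\le C\|y\|^2$.

By \eqref{resbound}, the bracket in \eqref{calculus}, multiplied by $e^{-tz}$, has norm at most $\omega(z)$. It vanishes a.e.\ on $\{\phi=0\}$. Hence
\[
|\langle I_t(\phi)x,y\rangle|\le\frac1\pi\iint_{\{\phi\ne0\}}\omega(z)\,\|R(i\eta)x\|\,\|R(i\eta)^*y\| ,
\]
and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{residues}
We have $I_t(1)=T(t)$. If $\phi$ is admissible and has bounded support, then
\[
I_t(\phi)=\sum_{\lambda\in\Lambda}\phi(\lambda)\,T(t)E(\{-\lambda\}).
\]
\end{lemma}

\begin{proof}
We have $R(i\eta)^3=-\frac12\int_0^\infty s^2e^{i\eta s}T(s)\,ds$. So Fourier inversion gives
\[
I_t(1)=-\frac1{\pi t^2}\int_\R e^{-it\eta}R(i\eta)^3\,d\eta=T(t).
\]

Two applications of the resolvent identity yield
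\[
S(z):=\xi^2R(i\eta)R(z)R(i\eta)=R(z)-R(i\eta)+\xi R(i\eta)^2 .
\]
From the right-hand side we compute $\bar\partial S=\xi R(i\eta)^3$ off $\Lambda$. So the integrand in \eqref{calculus} equals $\bar\partial(e^{-tz}\phi S)$ off $\Lambda$. We apply the Cauchy--Green formula to the half-plane with small discs around the points of $\Lambda$ removed. The imaginary axis does not contribute, since $S$ vanishes there. As the radii tend to zero, the circle around $\lambda$ contributes $\phi(\lambda)$ times the residue of $e^{-tz}R(z)$ at $\lambda$. This residue is $T(t)E(\{-\lambda\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\theta_r(z):=\min(1,(r-|z|)^+)$. The functions $(1-\chi)\theta_r$ and $(1-\chi)(1-\theta_r)$ are admissible. By Lemma \ref{residues}, $I_t((1-\chi)\theta_r)=0$. By Lemma \ref{estimate}, $I_t((1-\chi)(1-\theta_r))\to0$ strongly as $r\to\infty$. Hence $I_t(1-\chi)=0$, that is, $I_t(\chi)=T(t)$.

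Let $J\subset\N$ be finite. Lemma \ref{residues} gives $I_t(\chi_k)=T(t)E_k$, and $\chi-\sum_{k\in J}\chi_k$ is admissible. Therefore
\[
\Bigl\|T(t)x-\sum_{k\in J}T(t)E_kx\Bigr\|^2\le C\sum_{k\notin J}\iint_{\Omega_k}\omega_x,\qquad t\ge t_1 .
\]
The sets $\Omega_k$ are disjoint and $\omega_x$ is integrable. So the series \eqref{series} converges unconditionally to $T(t)x$, uniformly for $t\ge t_1$.

For signs $\epsilon_k=\pm1$, the function $\sum_{k\in J}\epsilon_k\chi_k$ is admissible. Thus $S_\epsilon:=\sum_{k\in J}\epsilon_kT(t)E_k$ is bounded uniformly in $J$ and in the signs. Averaging $\|S_\epsilon x\|^2$ over all signs gives the first inequality in \eqref{frame}. The average of $S_\epsilon\sum_{k\in J}\epsilon_kE_kx$ over all signs is $\sum_{k\in J}T(t)E_kx$. So the squared norm of this vector is at most $C\sum_{k\in J}\|E_kx\|^2$. Letting $J$ increase to $\N$ gives the second inequality.

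The grouping does not depend on $t_1>t_A$, and so the theorem is proved.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

1. Each $T(t)E_kx=E_kT(t)x$ solves a finite-dimensional linear differential equation and decays faster than every exponential. So it vanishes. By \eqref{series} and strong continuity, $T(t_A)x=0$.

2. The space $Y$ is invariant under $(\mu-A)^{-1}$ for large $\Re\mu$. Since $\rho(A)$ is connected, this holds for all $\mu\in\rho(A)$, and hence $E_kY\subset Y$. One inclusion now follows from \eqref{series} and strong continuity. The other holds because $T(t)$ maps each finite-dimensional space $E_kY$ onto itself. Finally, if $T(t)$ has dense range for one $t>0$, then it has dense range for all $t>0$.

3. In this case every $T(t)$ is bounded below, so it can be removed from \eqref{series} and \eqref{frame}.

4. Put $m(t):=\sup_k\|T(t)|_{E_kX}\|\le\|T(t)\|$ and fix $t_1>t_A$. By \eqref{frame},
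\[
\|T(t+2t_1)x\|^2\le C\sum_k\|T(t)T(t_1)E_kx\|^2\le C\,m(t)^2\|x\|^2 .
\]
This proves the formula for $\omega_0(A)$.\qed

\subsection{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of part 1]
Put $\mu_n:=in-\frac18\log|n|$ and $e_n(\zeta):=e^{\mu_n\zeta}$. Let $X_1$ and $X_2$ be the closed spans in $L^2(0,\infty)$ of $(e_n)_{n\ge2}$ and $(e_n)_{|n|\ge2}$, respectively. Let $A$ be the generator of the left shift on $X_q$, $q=1,2$. Then $Ae_n=\mu_ne_n$, and the eigenvectors are complete. For $q=2$ the operator $A$ is real.

\smallskip
\emph{Step 1: $c(A)\le q$.} Let $A_J$ be the restriction of $A$ to the span of finitely many $e_n$, $n\in J$. Since $2\Re\langle f',f\rangle=-|f(0)|^2$, we have $A_J=iS-B$ with $S$ Hermitian and $B\ge0$ of rank one. The determinant of $s-iS+\epsilon B$ is affine in $\epsilon$, so
\[
2\det(s-iS)=\det(s-A_J)+\det(s+A_J^*).
\]
Hence the eigenvalues of $S$ are the real solutions $\eta$ of
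\[
\prod_{n\in J}\frac{i\eta+\bar\mu_n}{i\eta-\mu_n}=-1 .
\]
The product is unimodular. Its argument is strictly monotone, with speed $\sum_{n\in J}2|\Re\mu_n|\,|i\eta-\mu_n|^{-2}$. So the eigenvalues of $S$ are simple, and their number in $[-r,r]$ is at most
\[
1+\sum_n\frac1\pi\int_{-r}^r\frac{|\Re\mu_n|}{|i\eta-\mu_n|^2}\,d\eta
\le1+q(r+\sqrt r)+C\sum_{n>r+\sqrt r}\frac{r\log n}{n^2-r^2}=qr+o(r),
\]
uniformly in $J$. As $B$ has rank one, $(1-A_J)^{-1}$ has at most $qr+o(r)$ singular values larger than $1/r$. By the min-max principle, $(1-A)^{-1}$ is compact and obeys the same bound.

It follows that $c(A)\le q$ and $t_A\le2\pi$. By completeness, $\sigma(A)$ consists of the $\mu_n$ with $e_n$ in the spanning family. In particular, $A$ is not real for $q=1$.

\smallskip
\emph{Step 2: divergence.} Let $t<2\pi$. For a finite set $\sigma\subset\sigma(A)$ let $n$ be the largest index with $\mu_n\in\sigma$. We show that $\|T(t)E(\sigma)\|\to\infty$ as $n\to\infty$, uniformly in $\sigma$.

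Fix $\delta>0$ and $\zeta_0$ with $t+2\delta<\zeta_0<2\pi$. Put $L:=\lceil\log^2n\rceil$, $a_m:=4^{-L}\binom{2L}{L+m}$ and
\[
f:=\sum_{|m|\le L}a_me^{-im\zeta_0}e_{n+m}.
\]
For $|m|\le L$, the mean value theorem shows that $e_{n+m}(\zeta)-e^{im\zeta}e_n(\zeta)$ has $L^2$-norm $O(L/n)$. Since $\sum a_m=1$, we get, up to errors of norm $O(L/n)$,
\[
f(\zeta)\approx e_n(\zeta)\cos^{2L}\frac{\zeta-\zeta_0}2,\qquad
(E(\sigma)f)(\zeta)\approx e_n(\zeta)\,p(e^{-i(\zeta-\zeta_0)}).
\]
Here $p(z)$ is the sum of $a_mz^m$ over those $0\le m\le L$ for which $\mu_{n-m}\in\sigma$.

On $[0,\zeta_0-\delta]$ the cosine has modulus at most a constant less than one, so its $2L$-th power is $O(1/n)$. As $|e_n(\zeta)|=n^{-\zeta/8}$ and $\zeta_0<8$, we conclude that
\[
\|f\|\le Cn^{-(\zeta_0-\delta)/8}.
\]
On the other hand, $|p|\le1$ on the unit circle and $p(0)=a_0\ge1/(2L+1)$. Since $\log|p|$ is subharmonic, its mean over any arc of length $\delta$ is at least $-\frac{2\pi}\delta\log(2L+1)$. By Jensen's inequality,
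\[
\|T(t)E(\sigma)f\|\ge\|E(\sigma)f\|_{L^2(t,t+\delta)}\ge\sqrt\delta\,(2L+1)^{-2\pi/\delta}\,n^{-(t+\delta)/8}-CL/n .
\]
Because $t+\delta<\zeta_0-\delta$, the quotient $\|T(t)E(\sigma)f\|/\|f\|$ tends to infinity.

By the uniform boundedness principle, for every grouping the series in \eqref{series} diverges for some $x$. Theorem \ref{main} now forces $t_A=2\pi$, and so $c(A)=q$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $0<b_0\le b_1\le\dots\to\infty$, and let $b$ equal $b_k$ on $[k,k+1)$. On $L^2(0,\infty)$ consider the contraction semigroup
\[
(T(t)f)(\zeta):=\exp\Bigl(-\int_\zeta^{\zeta+t}b\Bigr)f(\zeta+t).
\]
Its generator is real, and $\|T(t)\|=\exp(-\int_0^tb)$. Hence $T(t)\neq0$ for all $t$, while $\omega_0(A)=-\infty$ and $\sigma(A)=\emptyset$.

The operator $-A^{-1}$ has the kernel $\exp(-\int_\zeta^{\zeta'}b)$ for $\zeta<\zeta'$, and norm at most $1/b_0$. For $k\ge1$ and $n\ge2$, divide $(0,k)$ into $n-1$ equal intervals. Up to an operator of rank at most $n-1$, the operator $A^{-1}$ is block diagonal with respect to these intervals and $(k,\infty)$. Therefore
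\[
s_n(A^{-1})\le\max\Bigl(\frac k{n-1},\frac1{b_k}\Bigr).
\]
In particular, $A^{-1}$ is compact. Now let $k(n):=\lfloor(n-1)\varepsilon_n\rfloor$. Since $k(n)\to\infty$, we can choose $(b_k)$ such that $b_{k(n)}\ge1/\varepsilon_n$ for all $n$. Then $s_n(A^{-1})\le\varepsilon_n$.
\end{proof}

\section{Examples}

\subsection{Vibrating string}

Consider $\rho\,y_{tt}=(Yy_\zeta)_\zeta$ on $(0,1)$, with $y_t(0,t)=0$ and $(Yy_\zeta)(1,t)=-\alpha y_t(1,t)$, where $\alpha\ge0$. The density $\rho$ and the modulus $Y$ are measurable, bounded, and bounded away from zero. In the variables $x=(\rho y_t,y_\zeta)$ this is a real system \eqref{pH} with
\[
P_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad P_0=0,\qquad\HH=\diag(1/\rho,Y).
\]
It generates a contraction semigroup \cite[Chapter 7]{JZ}. By Theorem \ref{thm:pH}, every solution of finite energy is the sum of its grouped modal series after one round trip, that is, for
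\[
t>\ell=2\int_0^1\sqrt{\rho/Y}\,d\zeta .
\]
For smooth coefficients this includes the matched gain $\alpha=\sqrt{\rho(1)Y(1)}$, at which the criterion of \cite{JKZ} fails. If $\rho$ and $Y$ are constant and the gain is matched, then the spectrum is empty and $T(t)\ne0$ for $t<\ell$. So the time $\ell$ is optimal among real port-Hamiltonian systems.

The system in \cite[Section 7]{JKZ} whose eigenvalues leave every vertical strip is real and has the speeds $1$ and $\frac12$. Its modal expansion is therefore valid for $t>3$.

\subsection{Beams}

For the Timoshenko beam with shear modulus $K$, bending stiffness $EI$, mass density $\rho$ and rotary inertia $I_\rho$, we get
\[
\ell=2\int_0^1\Bigl(\sqrt{\rho/K}+\sqrt{I_\rho/EI}\Bigr)d\zeta .
\]
The expansion holds for $t>\ell$ under any real, well-posed boundary feedback and any bounded distributed damping.

The Euler--Bernoulli beam $\rho\,y_{tt}=-(EIy_{\zeta\zeta})_{\zeta\zeta}$ has the form \eqref{pH} with
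\[
N=2,\qquad P_2=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\qquad\HH=\diag(1/\rho,EI).
\]
Let $\rho$ and $EI$ be measurable, bounded, and bounded away from zero. For every boundary condition that yields a $C_0$-semigroup, dissipative or not, the generalized eigenvectors are complete and \eqref{series} holds for all $t>0$.

\subsection{Delay equations}

The equation $\dot y(t)=\int_{[-r,0]}d\mathfrak m(\theta)\,y(t+\theta)$, with a finite real $d\times d$ matrix measure $\mathfrak m$, defines a $C_0$-semigroup on $\C^d\times L^2((-r,0);\C^d)$, see \cite{BP}. Its generator acts on the second component by differentiation. The computation in Section \ref{sec:pH} gives $c(A)=dr/\pi$. Hence \eqref{series} holds for $t>dr$, without any condition on the characteristic matrix. Part 1 of Corollary \ref{cor} then recovers the finite extinction of small solutions \cite{Hen}.

\section{Closing remarks and open problems}

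Theorem \ref{main} is not restricted to one space dimension. Suppose that $X$ is an $L^2$-space over a bounded Lipschitz domain in $\R^k$ and that $\D(A)\subset H^m$. Then $c(A)<\infty$ if $m\ge k$, and $c(A)=0$ if $m>k$.

We have not bounded the dimensions of the spaces $E_kX$. In the generality of Theorem \ref{main} no such bound exists, and $\omega_0(A)$ may exceed the spectral bound. Both facts follow from a variant of Zabczyk's example \cite{Zab}, the orthogonal sum of the $n\times n$ Jordan blocks with eigenvalues $in^2$. For port-Hamiltonian systems with smooth coefficients, it is natural to ask whether the group containing an eigenvalue $\mu$ can be chosen with $O(1+|\Re\mu|)$ elements. In the group case this is the uniform bound obtained in \cite{JKZ}.

By Theorem \ref{sharp}, the factor two for non-real generators cannot be removed from Theorem \ref{main}. The example that shows this has a one-sided spectrum. We expect that for first order port-Hamiltonian systems with complex coefficients the time $2\ell$ can be replaced by $\ell$, but we have not proved it. The behaviour of the series at $t=t_A$ is also left open.

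\end{document}
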